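\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Topological Recursion Relation via Bosonic Variation]
{Topological Recursion Relation via Bosonic Variation of the Maurer--Cartan Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

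\begin{abstract}
He, Li, Tang and Yoo proved that the Maurer--Cartan equation of Kodaira--Spencer
gravity on a curve is equivalent to the genus zero topological recursion relation.
We obtain both implications from one identity, found by varying the bosonic fields.
The commutativity of the dispersionless Hamiltonians and the classical master
equation on the curve follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The genus zero potential $F$ of a 2d topological field theory determines a
dispersionless integrable hierarchy \cite{DW,W2,Du}. Following a proposal in
\cite{Li}, He, Li, Tang and Yoo \cite{HLTY} traced this hierarchy to
Kodaira--Spencer gravity (BCOV theory \cite{BCOV,CL}) on a curve. They give each
coordinate $b^i$ of the big phase space an odd partner $\eta^i$, and assemble the
one-point functions into a local functional $I$. Their main theorem
\cite[Theorem 3.5]{HLTY} says that
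$$
M:=\delta I+\tfrac12\{I,I\}
$$
vanishes if and only if $F$ satisfies the topological recursion relation (TRR).

The proof in \cite{HLTY}, which is the only proof of the equivalence known to us,
varies the fermions $\eta$. The two terms of $M$ are varied separately and expanded
in two- and three-point functions, and a comparison of coefficients produces two
families of equations. One is TRR. The other is a quadratic relation among two-point
functions, which is then deduced from TRR by a second argument.

In this paper we vary the bosons $b$ instead. Write TRR as $T_{ijl}=0$, and let $D$
be the odd derivation sending $b^i$ to $\eta^i$. Then the variational derivative of
$M$ with respect to $b^l$ is
$$
D\big(T_{ijl}\,\pa b^i\,\eta^j\big).
$$
This takes one application of the chain rule and of $D^2=0$, and both implications
can be read off from it. The second family of equations never arises. The only
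general fact needed is that variational derivatives detect a local functional. It is
used for $\eta$ in \cite{HLTY} and for $b$ here, and we include its proof.

Let us mention related work. For pure gravity, Costello and Li prove the classical
master equation in every dimension, once from TRR by computing Taylor coefficients
\cite[Lemma 2.10.2]{CL}, and once from a Lagrangian cone \cite[Section 6]{CL}.
Its quantization on flat space is constructed in \cite{LW}. Givental's description of
genus zero potentials by cones \cite[Theorem 1]{Gi} treats TRR together with the
string and dilaton equations, neither of which is assumed here. Our tools are
classical: see \cite{Ol} for the variational calculus, and \cite{W0} for fermions as
differentials of bosons. What we add is the choice of variation and the identity
above.

Section \ref{sec:local} sets up local functionals. Section \ref{sec:hierarchy} proves
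the theorem and draws its consequences for the hierarchy and for BCOV theory on a
curve.

\medskip
\noindent\textbf{Conventions}:
\begin{itemize}
\item As in \cite{HLTY}, the small phase space $H$ is finite-dimensional and purely
even. It has a basis $\{\OO_\alpha\}$ and a non-degenerate symmetric pairing with
inverse matrix $g^{\alpha\beta}$.
\item The letters $i,j,l$ denote pairs $(k,\alpha)$ with $k\geq0$, so that
$b^i=b^\alpha_k$ are the linear coordinates on $H[[t]]$. For $i=(k,\alpha)$ we put
$i^+=(k+1,\alpha)$. A Greek letter $\alpha$ in the place of a pair means
$(0,\alpha)$.
\item Repeated indices are summed, with $i^+$ counting as an occurrence of $i$.
Subscripts on $F$ denote partial derivatives, so $F_i=\pa F/\pa b^i$. Odd derivations
act from the left.
\end{itemize}

\section{Local functionals}\label{sec:local}

\subsection{Variational derivative}

Let $\A$ be the ring of formal power series over $\C$ in even generators $\pa^nb^i$
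and odd generators $\pa^n\eta^i$, $n\geq0$. It carries the even derivation
$\pa=\pa_z$ that raises $n$ by one. In every infinite sum below, each monomial
receives only finitely many contributions.

\begin{defn}
The space of \emph{local functionals} is $\Xi=\A/\pa\A$. We denote the class of a
density $L\in\A$ by $\oint L$. Its \emph{variational derivative} with respect to
$b^l$ is
$$
E_l\oint L:=\sum_{n\geq0}(-\pa)^n\frac{\pa L}{\pa(\pa^nb^l)}\in\A .
$$
\end{defn}

The sum telescopes to zero when $L\in\pa\A$, so $E_l$ is well defined. As usual, one
computes it by replacing $b$ with $b+v$, keeping the part linear in $v$, and
integrating by parts to reach the form $\oint v^lE_l(\oint L)$.

\begin{lem}\label{lem:euler}
Let $S=\oint L$, where $L$ vanishes when all $\pa^nb^i$ are set to zero. If $E_lS=0$
for every $l$, then $S=0$.
\end{lem}

\begin{proof}
Since $\pa$ preserves the degree in the bosonic generators, $\Xi$ is the product of
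its homogeneous parts for this degree. Write $S=\sum_{d\geq1}S_d$ accordingly.
Euler's identity and integration by parts give
\[
\sum_{d\geq1}d\,S_d=\oint\sum_{n\geq0}\pa^nb^l\,\frac{\pa L}{\pa(\pa^nb^l)}
=\oint b^l\,E_lS=0.\qedhere
\]
\end{proof}

\subsection{Bracket and differentials}

The Maurer--Cartan equation of \cite{HLTY} is formed with the bracket
\begin{equation}\label{P}
\{S_1,S_2\}:=\oint g^{\alpha\beta}\,(E_\alpha S_1)\,\pa(E_\beta S_2)\tag{P}
\end{equation}
and the odd derivation $\delta$ that commutes with $\pa$ and satisfies
$$
\delta b^{i^+}=\pa\eta^i,\qquad \delta b_0^\alpha=0,\qquad\delta\eta^i=0 .
$$
We will use one more odd derivation commuting with $\pa$, the de Rham differential
$$
Db^i=\eta^i,\qquad D\eta^i=0 .
$$
It satisfies $D^2=0$. For a series $f$ in the $b^i$ alone, the chain rule reads
$$
Df=\eta^j\,\frac{\pa f}{\pa b^j},\qquad \pa f=\pa b^i\,\frac{\pa f}{\pa b^i}.
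$$

\section{Dispersionless Integrable Hierarchy}\label{sec:hierarchy}

\subsection{Maurer--Cartan equation and topological recursion relation}

Let $F$ be any formal power series in the $b^i$ with no terms of degree less than
three. Put
$$
T_{ijl}:=F_{i^+jl}-g^{\alpha\beta}F_{i\alpha}F_{\beta jl}.
$$
The \emph{topological recursion relation} is the system
\begin{equation}\label{TRR}
T_{ijl}=0\qquad\text{for all }i,j,l.\tag{TRR}
\end{equation}
It holds when $F$ is the genus zero potential of a 2d topological field theory
\cite{W1}. The Hamiltonian densities of the dispersionless hierarchy are
$$
G_i:=F_i\big|_{b^\bullet_{>0}=0}.
$$

\begin{prop}[\cite{W2,Du}]\label{prop:commute}
If $F$ satisfies \eqref{TRR}, then $\{\oint G_i,\oint G_j\}=0$ for all $i,j$.
\end{prop}

This will follow from the theorem below, which concerns the odd functional
$$
I:=\oint\eta^jF_j=\oint DF .
$$

\begin{thm}[{\cite[Theorem 3.5]{HLTY}}]\label{thm:MC}
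The Maurer--Cartan equation
$$
\delta I+\tfrac12\{I,I\}=0
$$
holds in $\Xi$ if and only if $F$ satisfies \eqref{TRR}. In particular, it holds for
the genus zero potential of a 2d topological field theory.
\end{thm}

\begin{proof}
By definition, $\delta(\eta^jF_j)=\pa\eta^i\,DF_{i^+}$ and $E_\alpha I=DF_\alpha$.
So the left side of the equation is
\begin{equation}\label{eq:M}
M=\oint\Big(\pa\eta^i\;DF_{i^+}
-\tfrac12\,g^{\alpha\beta}\,\pa(DF_\alpha)\;DF_\beta\Big).
\end{equation}
Under $b\mapsto b+v$, the first variation of $DF_i$ is $v^l\,DF_{il}$. The pairing
$\oint(\pa u)\,w$ is symmetric on odd elements $u,w$, so the two factors of the last
term contribute equally. Using this, then $D^2=0$, and then the chain rule, we get
\begin{equation}\label{eq:key}
\begin{aligned}
E_lM&=\pa\eta^i\;DF_{i^+l}-g^{\alpha\beta}\,\pa(DF_\alpha)\;DF_{\beta l}\\
&=D\big(\pa b^i\;DF_{i^+l}-g^{\alpha\beta}\,\pa F_\alpha\;DF_{\beta l}\big)
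=D\big(T_{ijl}\,\pa b^i\,\eta^j\big).
\end{aligned}
\end{equation}

If $M=0$, the last expression vanishes. Its coefficient of $\pa\eta^i\,\eta^j$ is
$T_{ijl}$, so \eqref{TRR} holds.

If \eqref{TRR} holds, then $E_lM=0$ for all $l$. The density in \eqref{eq:M} vanishes
at $b=0$, because $F$ has no quadratic terms. Hence $M=0$ by Lemma \ref{lem:euler}.
\end{proof}

\begin{rmk}
The identity \eqref{eq:key} holds for every series $F$. If quadratic terms are
allowed, the same proof shows that \eqref{TRR} is equivalent to $M$ being independent
of $b$.
\end{rmk}

\begin{eg}[Pure gravity]
We check the signs in \eqref{eq:key} without assuming \eqref{TRR}. Take $H=\C$, $g=1$
and $F=\frac16b_0^3+\frac c6b_0^3b_1$. To lowest order in $b$,
$$
M=\frac{c-1}{2}\oint b_0^2\,\pa\eta_0\,\eta_0,\qquad T_{000}=(c-1)\,b_0,
$$
and the other $T_{ijl}$ have no linear term. For $l=0$, both ends of \eqref{eq:key}
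begin with $(c-1)\,b_0\,\pa\eta_0\,\eta_0$. So the Maurer--Cartan equation forces
$c=1$, the value of $\int_{\overline M_{0,4}}\psi_1$.
\end{eg}

To pass from the theorem to the Hamiltonians, we restrict to the stationary sector as
in \cite{HLTY}.

\begin{proof}[Proof of Proposition \ref{prop:commute}]
Set the fields $b^\alpha_k$ with $k>0$ to zero, and make each $\eta^i$ an odd
constant. This substitution commutes with $\pa$, so it may be applied to the equation
$M=0$. It kills the first term of \eqref{eq:M} and sends $DF_\alpha$ to
$\eta^i\,\pa G_i/\pa b_0^\alpha$. What remains is
$$
\tfrac12\,\eta^i\eta^j\,\Big\{\oint G_i,\oint G_j\Big\}=0 .
$$
These brackets are skew in $i,j$ by integration by parts, so each of them is zero.
\end{proof}

\subsection{BCOV theory and current observables}

In \cite{HLTY}, the classical master equation is obtained from the computation of
\cite{CL} and then transferred to current observables. On a curve, both statements
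can be read off from Theorem \ref{thm:MC}. We recall the dictionary of
\cite[Section 3.3]{HLTY}, with its sign conventions.

Let $Y=\C/\Z\cong\C^\times$ with volume form $dz$, and let $C\subset Y$ be the image
of $[0,1]$. Write $\theta$ for the vector field $\pa/\pa z$, regarded as an odd
polyvector field. A field of $H$-valued BCOV theory has components
$$
\mu^i=\lambda^i+\rho^i\theta,\qquad\lambda^i,\rho^i\in\Omega^{0,\bullet}(Y).
$$
For $L\in\A$, substitute $\lambda$ for $b$ and $\rho$ for $\eta$, and split
$\J_L:=dz\,L(\lambda,\rho)$ into its one-form part $\J^{(1)}_L$ and its two-form part
$\J^{(2)}_L$. To $S=\oint L$ we attach two observables
$$
S_Y:=\int_Y\J_L^{(2)},\qquad S_C:=\oint_C\J_L^{(1)} .
$$
The first is evaluated on compactly supported fields. The second, the \emph{current
observable}, is evaluated on fields whose zero-form parts are holomorphic near $C$.
These conditions make total $z$-derivatives integrate to zero, so both observables
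depend only on $S$.

Since $\theta^2=0$, we have $F(\mu)=F(\lambda)+\rho^iF_i(\lambda)\,\theta$. The trace
integrates the coefficient of $\theta$ against $dz$, so the BCOV interaction
$\Tr F(\mu)$ is $I_Y$.

The differential $Q$ is $\dbar$ plus $t$ times the divergence. The divergence of
$\rho^i\theta$ is $\pa_z\rho^i$, so the second summand acts on densities as $\delta$.
The first integrates to zero by Stokes' theorem, and therefore
\begin{equation}\label{eq:Q}
QS_Y=(\delta S)_Y .
\end{equation}

The BV kernel is $g^{\alpha\beta}$ times the integral kernel of $\pa_z$, and it
involves only the components $\lambda_0^\alpha$. The BV bracket contracts this kernel
with two first variations, which are given by $E_\alpha S$ and $E_\beta S'$. After one
integration over $Y$, the density of \eqref{P} is left:
\begin{equation}\label{eq:BV}
\{S_Y,S'_Y\}_{\BV}=\big(\{S,S'\}\big)_Y,\qquad
\{S_Y,S'_C\}_{\BV}=\big(\{S,S'\}\big)_C .
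\end{equation}
On current observables one defines $\delta S_C:=(\delta S)_C$ and
$\{S_C,S'_C\}_C:=\{S_Y,S'_C\}_{\BV}$.

\begin{cor}
Suppose $F$ satisfies \eqref{TRR}. Then
$$
QI_Y+\tfrac12\{I_Y,I_Y\}_{\BV}=0,\qquad \delta I_C+\tfrac12\{I_C,I_C\}_C=0,
$$
and the current observables $\oint_C\J^{(1)}_{G_i}$ commute pairwise under
$\{-,-\}_C$.
\end{cor}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:BV}, the two left sides are $M_Y$ and $M_C$, and $M=0$
by Theorem \ref{thm:MC}. The last claim is the image of Proposition
\ref{prop:commute} under $S\mapsto S_C$.
\end{proof}

\end{document}
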